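\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cK}{\mathcal{K}}

\title[Newtonian Repulsion in Space-Time Domains]{The Vanishing Viscosity Limit for Newtonian Repulsion in Space-Time Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the vanishing viscosity limit of the aggregation equation with Newtonian repulsion in a smooth bounded domain, which may move and need not be convex. The result holds in every dimension $d\geq2$, globally in time, for all data of finite energy. In the first part we show that every limit point solves the projected first order equation, has no anomalous dissipation, and obeys an additional boundary condition of Signorini type, which bounds the mass that the wall can hold. The proof rests on an $L^3$ trace inequality for the Coulomb field of a positive density. In the second part we show that the additional condition cannot be omitted. The projected equation has infinitely many solutions for some smooth radial data, the condition singles out one radial solution, and limits of particle systems can violate it.
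\end{abstract}

\maketitle

\section{Introduction}

Consider a smoothly moving family $\{\Omega(t)\}_{0\le t\le T}$ of bounded domains in $\R^d$, $d\geq2$. We write $\Omega_T$ for the region they sweep out in space-time, $\partial_l\Omega_T$ for its lateral boundary, $n$ for the outer unit normal of $\Omega(t)$, and $c$ for the outward speed of $\pO(t)$. A cloud of interacting particles with small noise, confined to this region, is described by
\begin{equation}\label{visc}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho w)=\eps\Delta\rho,\qquad w=-\nabla V-\nabla W*\rho&&\text{in }\Omega_T,\\
&(\rho w-\eps\nabla\rho)\cdot n=c\rho&&\text{on }\partial_l\Omega_T.
\end{aligned}\right.
\end{equation}
Without noise, the usual model \cite{WS,CSW,Z} lets the particles slide along the wall:
\begin{equation}\label{proj}
\partial_t\mu+\nabla\cdot(\mu P_{x,t}w)=0,\qquad
P_{x,t}w=\begin{cases}w&\text{in }\Omega(t),\\ w-(w\cdot n-c)_+\,n&\text{on }\pO(t).\end{cases}
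\end{equation}
The corresponding energies are
\[
\phi(\mu)=\int V\,d\mu+\frac12\iint W(x-z)\,d\mu(x)d\mu(z),\qquad \phi^\eps(\rho)=\phi(\rho)+\eps\int\rho\log\rho .
\]

Zhang \cite{Z} proved that \eqref{visc} converges to \eqref{proj} as $\eps\to0$ when the domains are convex and the potentials are $C^2$ and $\lambda$-convex. In fixed convex domains, Fetecau, Huang, Messenger and Sun \cite{FHMS} improved the rate and allowed $\lambda$-convex $C^1$ potentials, and Fetecau, Kovacic and Topaloglu \cite{FKT} treated nonlinear diffusion. These results exclude Newtonian repulsion,
\begin{equation}\label{newton}
W=G+W_0,\qquad -\Delta G=\delta_0,\qquad W_0\text{ smooth}.
\end{equation}
This is the kernel used to study swarms near walls in \cite{FK}. With it, \eqref{visc} is also the drift-diffusion equation for one species of charges enclosed by a blocking wall. For Newtonian kernels the limit was studied in the whole space by Cozzi, Gie and Kelliher \cite{CGK}. As pointed out in \cite{Z}, that setting avoids the problem of finding the limiting boundary condition. We solve this problem for \eqref{newton}, and the answer contains a condition which is absent from \eqref{proj}.

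\subsection{First Main Result}

In the limit, part of the mass forms a layer $\sigma\,dS$ on the wall. The normal force jumps by $\sigma$ across the layer, and the natural value of $w$ on the wall is the mean of the two sides (Definition \ref{force}). So $w\cdot n-\sigma/2$ is the normal force on the inner face of the layer. We prove that
\begin{equation}\label{signorini}
w\cdot n-\frac\sigma2\ \geq\ c\qquad\text{wherever }\sigma>0.
\end{equation}
Equation \eqref{proj} lets a layer stay on the wall as long as it is pushed there on average. Condition \eqref{signorini} requires this of its inner face as well, so any excess mass has to return to the interior. For equilibria, it is an infinitesimal form of the minimality condition of Bernoff and Topaz \cite{BT}.

There are three difficulties. First, $\phi$ is not $\lambda$-convex, so compactness has to replace the Gronwall arguments of \cite{Z,FHMS}. The dissipation does not directly control the force, since drift and diffusion cancel in the boundary layer. It does control the tangential part of the force. We show that this part in turn controls the whole field on the wall in $L^3$ (Proposition \ref{trace}). This serves as a substitute for the one-dimensional identity $\int f^3=3\int f\,(Hf)^2$, where $H$ is the Hilbert transform. Second, the layer could dissipate energy through motions that are invisible in the limit. The exponent $3$ is just enough for a chain rule, and the scheme of Sandier and Serfaty \cite{SS} then rules this out. Third, \eqref{signorini} has to be derived without knowing the profile of the layer, because mass may arrive and leave on arbitrary sets.

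The first and third difficulties are resolved by one tool, Lemma \ref{trunc}. It removes a controlled part of a density so that one component of the remaining field is bounded above everywhere. The idea of passing to a modified measure and then using the maximum principle is due to Eiderman, Nazarov and Volberg \cite{ENV}. They use a minimization, while we use a fixed point and the antisymmetry of the kernel.

Below $d_W$ is the 2-Wasserstein distance. A \emph{viscous solution} is a classical solution of \eqref{visc}, or a weak solution obtained by the approximation in Section \ref{settings}.

\begin{mainthm}\label{A}
Assume conditions \textup{(O)(C)(I)} of Section \ref{settings}.

\noindent(a) (Theorem \ref{existence}) For each $\eps\in(0,1]$ there is a viscous solution $\mu^\eps$ on $[0,T]$.

\noindent(b) (Theorem \ref{convergence}) Every sequence of viscous solutions with $\eps\to0$ has a subsequence along which $\sup_t d_W(\mu^\eps_t,\mu_t)\to0$, where $\mu$ is a weak solution of \eqref{proj} with initial datum $\mu_0$. For every $t\in[0,T]$,
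\begin{equation}\label{identity}
\lim\phi^\eps(\mu^\eps_t)=\phi(\mu_t)=\phi(\mu_0)-\int_0^t\!\!\int w\cdot P_{x,s}w\,d\mu_s\,ds.
\end{equation}

\noindent(c) (Theorem \ref{boundary}) For a.e.\ $t$ the limit has the form $\mu_t=\rho\,dx+\sigma\,dS$. The surface density belongs to $L^3(\partial_l\Omega_T)$ and satisfies \eqref{signorini} almost everywhere.
\end{mainthm}

No symmetry, smallness or regularity of the limit is assumed. To our knowledge, even the existence of solutions to \eqref{proj} is new for \eqref{newton}.

\subsection{Second Main Result}

We call a solution of \eqref{proj} \emph{admissible} if it has the above form and satisfies \eqref{signorini}. For smooth kernels, \cite{Z} derives \eqref{proj} both from particles and from viscosity, and the two limits agree. For Newtonian repulsion they need not.

\begin{mainthm}\label{B}
Let $V=W_0=0$ and let $\Omega(t)$ be balls centered at the origin.

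\noindent(a) (Theorem \ref{radial}) Every radial $\mu_0$ of finite energy has exactly one radial admissible solution, given by the formula \eqref{formula}. If the viscous initial data are radial, the whole family $\mu^\eps$ converges to it.

\noindent(b) (Theorem \ref{example}) There are such balls and a smooth radial $\mu_0$, compactly supported in $\Omega(0)$, for which \eqref{proj} has a continuum of radial weak solutions satisfying the energy identity. There are also solutions of the projected particle system which converge to a weak solution of \eqref{proj} that is not a vanishing viscosity limit.
\end{mainthm}

We do not prove uniqueness of admissible solutions without symmetry, which is why Theorem \ref{A} involves subsequences.

Two further works are related. In the vortex model of Ambrosio and Serfaty \cite{AS} mass also collects on the boundary, but the field solves a Dirichlet problem, so this mass exerts no force. Albritton, Ohm and Yastrzhembskiy \cite{AOY} recently justified nonlinear boundary layers that carry mass, for one-dimensional run-and-tumble models with smooth kernels, by matched asymptotics.

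\section{Notations and Preliminaries}

Conditions (O)(C) of Section \ref{settings} are in force throughout. Measures are nonnegative, have mass at most $1$, and are supported in some $\overline{\Omega(t)}$. Densities are extended by zero and identified with measures. Convergence of measures is narrow convergence, metrized by the bounded Lipschitz distance. A constant $C$ may depend on the domain, the potentials and an upper bound for the energy, but not on $t$, $\eps$, or the parameter $\kappa$ below. We fix a ball $\mathcal B$ whose interior contains every $\overline{\Omega(t)}$.

Let $\omega$ be the area of the unit sphere and $K(x)=-\nabla G(x)=x/(\omega|x|^d)$. Set
\[
E[\mu]=K*\mu,\qquad F[\mu]=-\nabla V-\nabla W_0*\mu,\qquad I[\mu](x)=\frac1\omega\int|x-z|^{2-d}d\mu(z).
\]
The function $I[\mu]$ is superharmonic, and is constant if $d=2$. The field $F[\mu]$ is smooth, with bounds on $\mathcal B$ independent of $\mu$. The energies $\phi,\phi^\eps$ are lower semicontinuous and bounded below, $\phi^\eps\geq\phi-C\eps$, and
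\begin{equation}\label{basic}
\int I[\mu]\,d\mu+\int_{\mathcal B}|E[\mu]|^2dx\leq C(1+\phi(\mu)_+)
\end{equation}
with $C$ independent of the energy. We write $G_r,K_r,E_r$ for the convolutions of $G,K,E$ with a radial mollifier supported in $B_r$. By Newton's theorem $G_r\le G$, $|K_r|\leq\min\{|K|,Cr^{1-d}\}$, and $K_r=K$ outside $B_r$.

Fix a smooth function $\psi(x,t)$, supported in $\mathcal B$, which is positive in $\Omega(t)$ and equals the signed distance to $\pO(t)$ in a collar of the boundary. Let $N=-\nabla\psi$, so that $N=n$ and $\partial_t\psi=c$ on $\pO(t)$. For $1\le i\le d$ let $Z_i$ be a smooth field supported in $\mathcal B$ and equal to $e_i-N_iN$ near $\overline{\Omega(t)}$. The $Z_i$ are tangent to $\pO(t)$, and
\begin{equation}\label{frame}
N\otimes N+\textstyle\sum_iZ_i\otimes Z_i=\mathrm{Id}\qquad\text{in the collar.}
\end{equation}

We define the force of a singular measure by symmetrization, as in \cite{Sch}.

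\begin{definition}\label{force}
For $\mu$ of finite energy and a smooth vector field $\xi$, let
\[
Q_\mu(\xi)=\frac12\iint(\xi(x)-\xi(z))\cdot K(x-z)\,d\mu(x)d\mu(z)+\int\xi\cdot F[\mu]\,d\mu .
\]
We call $w\in L^2(\mu;\R^d)$ the force of $\mu$ if $Q_\mu(\xi)=\int\xi\cdot w\,d\mu$ for all $\xi$.
\end{definition}

By \eqref{basic}, $|Q_\mu(\xi)|\le C\|\xi\|_{C^1}(1+\phi(\mu)_+)$. The force is unique if it exists. If $\mu$ has a bounded density, it equals $E[\mu]+F[\mu]$.

\begin{definition}
A weak solution of \eqref{proj} is a continuous curve of probability measures $\mu_t$ on $\overline{\Omega(t)}$, with bounded energy, such that $\mu_t$ has a force $w$ for a.e.\ $t$, $w\in L^2(d\mu_tdt)$, and \eqref{proj} holds in distributions on $\R^d\times(0,T)$. It is admissible if for a.e.\ $t$ we have $\mu_t=\rho\,dx+\sigma\,dS$, with $dS$ the surface measure of $\pO(t)$, and \eqref{signorini} holds $dS$-a.e.

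A weak solution of \eqref{visc} is a continuous curve of probability densities on $\Omega(t)$ such that $\rho\in L^2(\Omega_T)$, $\nabla\rho$ and $\rho w$ are in $L^1(\Omega_T)$, and
\[
\int_{\Omega_T}\rho\,\partial_t\varphi+(\rho w-\eps\nabla\rho)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C^\infty_c(\R^d\times(0,T)).
\]
\end{definition}

We use two known results. In the first, $\Omega=\Omega(t)$ and $\delta(x)=\operatorname{dist}(x,\pO)$. The constants are uniform in $t$, since the domains form a compact smooth family.

\begin{lemma}\label{potential}
\textup{(i)} The Poisson kernel $\mathcal P(x,\zeta)$ of $\Omega$ is comparable to $\delta(x)|x-\zeta|^{-d}$.

\noindent\textup{(ii)} If $f\in L^p(\pO)$ and $1<p<\infty$, then $E[f\,dS]$ has nontangential limits from both sides a.e.\ on $\pO$, with $L^p$ norms at most $C_p\|f\|_p$. The normal component of the inner limit at $\zeta$ is $\int n(\zeta)\cdot K(\zeta-z)f(z)\,dS(z)-f(\zeta)/2$.

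\noindent\textup{(iii)} The tangential part $\mathcal Tf$ of the outer limit satisfies $\|f\|_3\le C(\|\mathcal Tf\|_3+\|f\|_1)$ for $f\in L^3(\pO)$.
\end{lemma}

For (i) see \cite{Kr}, and for (ii) see \cite{FJR}. Part (iii) is the elliptic $L^p$ estimate for the single layer operator $\mathcal S$. Indeed $\mathcal T=-\nabla_{\pO}\mathcal S$, and $\mathcal S$ is an elliptic pseudodifferential operator of order $-1$ on $\pO$ \cite[Ch.~7, \S11 and Ch.~13, \S\S5--6]{Ta}.

\begin{lemma}[{\cite[Theorem 5.4.4]{AGS}}]\label{ags}
Let $m_k\to m$ be finite measures on a compact set, and let $\int|f_k|^2dm_k$ be bounded. Along a subsequence $f_km_k\to fm$, where $\int|f|^2dm\le\liminf\int|f_k|^2dm_k$. If moreover $\int|f_k|^2dm_k\to\int|f|^2dm$, then $\int h(\cdot,f_k)\,dm_k\to\int h(\cdot,f)\,dm$ for every continuous $h$ of at most quadratic growth.
\end{lemma}

\section{Part One. The Vanishing Viscosity Limit}

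\subsection{Settings and Assumptions}\label{settings}

We assume the following.

\smallskip
\noindent\textbf{(O)} $\Omega(0)$ is bounded, open and connected, with $C^\infty$ boundary, and $\Omega(t)$ is its image under the flow of a field $U\in C_c^\infty(\R^d\times[0,T];\R^d)$. Thus $c=U\cdot n$.

\noindent\textbf{(C)} $W$ is given by \eqref{newton}, with $G$ the radial fundamental solution. The potentials $V,W_0$ are in $C^\infty(\R^d)$, and $W_0$ is even.

\noindent\textbf{(I)} $\mu_0$ is a probability measure on $\overline{\Omega(0)}$ with $\phi(\mu_0)<\infty$. The initial data for \eqref{visc} are probability densities $\rho^\eps_0\in C^\infty(\overline{\Omega(0)})$ with $\rho_0^\eps\to\mu_0$ and $\phi^\eps(\rho_0^\eps)\to\phi(\mu_0)$.
\smallskip

If $\mu_0$ has a smooth density, one can take $\rho_0^\eps=\mu_0$. In general such data are obtained by pushing $\mu_0$ slightly inward along $-N$ and mollifying, slowly enough as $\eps\to0$.

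To construct solutions we add a small absorption. For $\eps\in(0,1]$ and $\kappa\in[0,1]$ consider
\begin{equation}\label{approx}
\partial_t\rho+\nabla\cdot(\rho u)=-\kappa\rho^{d+1},\qquad u:=w-\eps\nabla\log\rho,\qquad u\cdot n=c\ \text{ on }\partial_l\Omega_T,
\end{equation}
with $w=E[\rho]+F[\rho]$ and $\rho(0)=\rho_0^\eps$. A classical solution is continuous on $\overline{\Omega_T}$, and smooth and positive up to the boundary for $t>0$. The total absorbed mass is $\ell=\kappa\int_{\Omega_T}\rho^{d+1}\le1$. The following routine fact is proved in the appendix.

\begin{proposition}\label{classical}
Problem \eqref{approx} has at most one classical solution, and it has one on $[0,T]$ if $\kappa>0$.
\end{proposition}

A \emph{viscous solution} is either a classical solution with $\kappa=0$, or a limit, uniformly in $t$, of classical solutions along a sequence $\kappa\to0$ with $\eps$ fixed.

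\subsection{The Truncation Lemma}

\begin{lemma}\label{trunc}
Let $\rho\geq0$ be bounded with compact support, let $Z$ be a bounded vector field with Lipschitz constant $L$, and let $\lambda\geq0$, $\tau>0$. There is a function $g$ with $0\le g\le1$ such that
\begin{gather}
\tau\int g^2\rho\leq\int(Z\cdot E[\rho]-\lambda)_+\,\rho,\label{t1}\\
Z\cdot E[(1-g)\rho]\leq\lambda+\tau+3L\,I[\rho]\qquad\text{everywhere in }\R^d.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta(s)=\min\{s_+,1\}$. On a closed ball containing the support of $\rho$, the fields $E[(1-g)\rho]$ with $0\le g\le1$ are equicontinuous, and they depend continuously on $g$ in the uniform norm. Schauder's theorem gives a continuous $g$ with
\[
g=\beta\Big(\frac{Z\cdot E[(1-g)\rho]-L\,I[\rho]-\lambda}{\tau}\Big).
\]
Since $\beta(s)^2\le s\beta(s)$, we have
\[
\tau\int g^2\rho\le\int g\,(Z\cdot E[\rho]-\lambda)\rho-\int g\,(Z\cdot E[g\rho]+L\,I[\rho])\rho .
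\]
Because $K$ is odd,
\[
\Big|\int g\rho\,Z\cdot E[g\rho]\Big|=\frac12\Big|\iint(Z(x)-Z(z))\cdot K(x-z)\,(g\rho)(x)(g\rho)(z)\Big|\le L\int g\rho\,I[\rho].
\]
This proves \eqref{t1}.

Put $\tilde\rho=(1-g)\rho$. Where $g<1$ we have $Z\cdot E[\tilde\rho]\le\lambda+\tau+LI[\rho]$. By continuity this holds on the support of $\tilde\rho$. The function
\[
h(x)=\int K(x-z)\cdot Z(z)\,\tilde\rho(z)\,dz
\]
is continuous, is harmonic off that support, and vanishes at infinity. Also $|h-Z\cdot E[\tilde\rho]|\le LI[\rho]$. Hence $h-2LI[\rho]$ is at most $\lambda+\tau$ on the support, is subharmonic off it, and has nonpositive upper limit at infinity. By the maximum principle it is at most $\lambda+\tau$ everywhere, and \eqref{t2} follows.
\end{proof}

Now fix $t$ and write $\Omega=\Omega(t)$. The \emph{balayage} of a bounded density $\rho$ on $\Omega$ is the function $b(\zeta)=\int\mathcal P(x,\zeta)\rho(x)\,dx$ on $\pO$. It is bounded by Lemma \ref{potential}(i), and $\int b\,dS=\int\rho$. Since the kernels are harmonic, $E[\rho]=E[b\,dS]$ and $I[\rho]=I[b\,dS]$ outside $\overline\Omega$. By continuity, on $\pO$ the field $E[\rho]$ is the outer limit of $E[b\,dS]$, and $I[\rho]=I[b\,dS]$.

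\begin{proposition}\label{trace}
For every bounded density $\rho\geq0$ on $\Omega$ of mass at most $1$,
\[
\int_\pO\big(b^3+|E[\rho]|^3\big)\,dS\leq C(1+\mathcal A),\qquad\text{where }\ \mathcal A=\sum_i\int(Z_i\cdot E[\rho])^2\rho .
\]
\end{proposition}

\begin{proof}
Let $Z$ be one of the fields $\pm Z_i$, and write $E=E[\rho]$. For $\lambda>0$ take $g$ from Lemma \ref{trunc} with $\tau=\lambda$. Let $b_1,b_2$ be the balayages of $g\rho$ and $g^2\rho$. Then $b_1\le b$, and $b_1^2\le b\,b_2$ by the Cauchy--Schwarz inequality.

Set $f=Z\cdot E-3LI[\rho]$. By \eqref{t2}, $f-2\lambda\le Z\cdot E[g\rho]$. So for any $M>0$, Lemma \ref{potential}(ii) with $p=2$ and \eqref{t1} give
\begin{align*}
\int_\pO(f-2\lambda)_+^2\le C\int_\pO b_1^2&\le CM\lambda\int_\pO b_2+C\int_{\{b>M\lambda\}}b^2\\
&\le CM\int(Z\cdot E-\lambda)_+\,\rho+C\int_{\{b>M\lambda\}}b^2.
\end{align*}
Integrating over $\lambda\in(0,\infty)$, we find
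\[
\int_\pO f_+^3\le CM\mathcal A+\frac CM\int_\pO b^3.
\]
By \eqref{frame}, $|\mathcal Tb|^2=\sum_i(Z_i\cdot E)^2$ on $\pO$. We sum over the fields $\pm Z_i$ and apply Lemma \ref{potential}(iii):
\[
\|b\|_3^3\le C+CM\mathcal A+\frac CM\|b\|_3^3+C\,\|I[b\,dS]\|^3_{L^3(\pO)}.
\]
Splitting the kernel of $I$ at distance $r$ gives $\|I[b\,dS]\|_3\le Cr\|b\|_3+C_r$. For $M$ large and $r$ small, the terms containing $\|b\|_3$ are absorbed on the left. The bound for $E$ then follows from Lemma \ref{potential}(ii) with $p=3$.
\end{proof}

\subsection{Uniform Estimates}

In the next two propositions $t$ is still fixed, and $\rho\in C^\infty(\overline\Omega)$ is any positive density with mass at most $1$ and $\phi(\rho)\le C$. We write $E,F,w=E+F$ for its fields, and set
\[
u=w-\eps\nabla\log\rho,\qquad D=\int|u|^2\rho,\qquad\Lambda=1+D+\int\psi^2\rho^3 .
\]
For Lipschitz $\xi$, integration by parts gives
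\begin{equation}\label{momentum}
\int(w-u)\cdot\xi\,\rho=\eps\int_\pO\rho\,\xi\cdot n\,dS-\eps\int\rho\,\nabla\cdot\xi .
\end{equation}

\begin{proposition}\label{static}
For each $i$,
\begin{equation}\label{tangential}
\int(Z_i\cdot E)^2\rho+\eps\int_{\R^d}|\nabla(Z_i\cdot E)|^2\le\int(Z_i\cdot(u-F))^2\rho+C\eps .
\end{equation}
Moreover,
\begin{equation}\label{full}
\int_\pO(b^3+|E|^3)\,dS+\int|w|^2\rho+\eps\int\rho^2\le C(1+D).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=Z_i$ and $f=Z\cdot E\in H^1(\R^d)$. In distributions on $\R^d$ we have $\Delta E=\nabla\rho$. Since $Z$ is tangent to $\pO$, the jump of $\rho$ does not contribute to $Z\cdot\nabla\rho$. Thus
\[
\Delta f=1_\Omega\,Z\cdot\nabla\rho+2\textstyle\sum_j\partial_j(E\cdot\partial_jZ)-E\cdot\Delta Z.
\]
Testing with $f$ and using \eqref{basic} gives $-2\int_\Omega f\,Z\cdot\nabla\rho\geq\int|\nabla f|^2-C$. Now $Z\cdot(u-F)=f-\eps Z\cdot\nabla\log\rho$, and expanding the square proves \eqref{tangential}. Together with Proposition \ref{trace}, this bounds the first term of \eqref{full}.

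Let $X=\eps^2\int_\Omega|\nabla\rho|^2/\rho+\eps\int\rho^2$. As $\nabla\cdot E=\rho$,
\begin{equation}\label{expand}
\int|u-F|^2\rho\geq\int|E|^2\rho+X-2\int_\pO\eps\rho\,E\cdot n\,dS.
\end{equation}
The divergence theorem for $(\eps\rho)^{3/2}N$ gives
\[
\int_\pO(\eps\rho)^{3/2}dS\le C\int_\Omega\Big(\frac{\eps|\nabla\rho|}{\rho^{1/2}}+\eps\rho^{1/2}\Big)\eps^{1/2}\rho\le C(1+X).
\]
By Young's inequality, the boundary term in \eqref{expand} is at most $\frac12(1+X)+C\int_\pO|E|^3$ in absolute value. This proves \eqref{full}.
\end{proof}

Next we pass from the wall to all scales in the domain, by an argument of Cotlar type.

\begin{proposition}\label{scales}
For $0<r\le1$,
\begin{equation}\label{three}
\int|E_r|^2\rho+r^{1-d}\iint_{|x-z|<r}\rho(x)\rho(z)+\iint|N(x)\cdot K(x-z)|\,\rho(x)\rho(z)\le C\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta\in\pO$ and $x\in\Omega$ define
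\begin{gather*}
H(\zeta)=\sup_{s>0}s^{1-d}\int_{\pO\cap B_s(\zeta)}(b+|E|)\,dS,\qquad H_*(x)^2=\int_\pO\mathcal P(x,\cdot)H^2dS,\\
J(x)=\int_{B_{\delta(x)/2}(x)}\frac{\rho(z)\,dz}{|x-z|^{d-1}},\qquad\Pi_r(x)=\int\frac{r\,\rho(z)\,dz}{(r+|x-z|)^d}.
\end{gather*}
The maximal theorem on $\pO$ and \eqref{full} give $\int H_*^2\rho=\int_\pO H^2b\le C\Lambda$. If $\mathcal M$ is the maximal operator on $\R^d$, then $J\le C\delta^{1/3}\mathcal M(\delta^{2/3}\rho)$. Hence $\int J^2\rho\le C\int\delta^2\rho^3\le C\Lambda$.

Let $\Sigma(x)=\pO\cap B_{2\delta(x)}(x)$. By Lemma \ref{potential}(i),
\begin{equation}\label{harm}
\int_{\Sigma(x)}\mathcal P(x,\cdot)\,dS\geq1/C.
\end{equation}
If $z\in\Omega\cap B_s(\zeta)$, then $\Sigma(z)\subset B_{3s}(\zeta)$. Therefore $\int_{B_s(\zeta)}\rho\le Cs^{d-1}H(\zeta)$. Now let $r\geq\delta(x)/2$ and $\zeta\in\Sigma(x)$, so that $|x-\zeta|\le4r$. Summing over dyadic $s\geq r$ gives $\Pi_r(x)\le CH(\zeta)$.

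Suppose also $r\le1$. Let $\alpha$ be the probability measure on $\pO$ whose density is a normalized smooth bump at scale $r$, supported in $B_r(\zeta)$. The field of a smooth single layer is bounded, so by scaling $|E[\alpha]|\le Cr^{1-d}$ off $\pO$. We use this for $|x-z|\le10r$, and the bound $|\nabla K(y)|\le C|y|^{-d}$ otherwise, to get
\[
\Big|K_r(x-z)-\int K(\zeta'-z)\,d\alpha(\zeta')\Big|\le\frac{Cr}{(r+|x-z|)^d}\qquad(z\in\Omega).
\]
Thus $|E_r(x)|\le\int|E|\,d\alpha+C\Pi_r(x)\le CH(\zeta)$. By \eqref{harm}, we may replace $H(\zeta)$ by $H_*(x)$ in the bounds for $\Pi_r(x)$ and $E_r(x)$.

If instead $r<\delta(x)/2$, then $|E_r(x)-E(x)|$ and $r^{1-d}\int_{B_r(x)}\rho$ are at most $CJ(x)$. So in both cases
\[
|E_r(x)|+r^{1-d}\int_{B_r(x)}\rho\le C(|E|+J+H_*)(x).
\]
This bounds the first two terms of \eqref{three}.

For the third, Taylor's formula gives
\[
|N(x)\cdot K(x-z)|\le C\frac{|\psi(x)-\psi(z)|}{|x-z|^d}+C|x-z|^{2-d}.
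\]
The last term is handled by \eqref{basic}. The other is symmetric, so we may integrate it over $\{\psi(z)\le\psi(x)\}$. There $|\psi(x)-\psi(z)|\le C\min\{\delta(x),|x-z|\}$. The integral in $z$ is then at most $C(J+\Pi_{\delta(x)})(x)\le C(J+H_*)(x)$.
\end{proof}

Summing the second bound in \eqref{three} over dyadic scales, we obtain
\begin{equation}\label{diagonal}
\iint_{|x-z|<r}|x-z|^{2-d}\rho(x)\rho(z)\le C\Lambda r .
\end{equation}
We now bound $D$ and $\Lambda$ along the evolution.

\begin{proposition}\label{dynamic}
A classical solution of \eqref{approx} satisfies, for $0\le t\le T$,
\begin{equation}\label{energy}
\phi^\eps(\rho_t)+\int_0^tD+\eps\kappa\int_0^t\!\!\int\rho^{d+1}\log_+\rho\le\phi^\eps(\rho_0^\eps)-\int_0^t\!\!\int(w-u)\cdot U\rho+C(\eps+\ell).
\end{equation}
The left side is at most $C$, and $\int_0^Tt^2\Lambda\,dt\le C$.
\end{proposition}

\begin{proof}
Using $u\cdot n=c$, we compute
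\[
\frac d{dt}\phi^\eps(\rho)=-D-\eps\int_{\pO(t)}c\rho\,dS-\kappa\int\rho^{d+1}(\eps\log\rho+\eps+V+W*\rho).
\]
We rewrite the boundary term by \eqref{momentum} with $\xi=U$. Since $V+W*\rho\geq-C$, \eqref{energy} follows. Next, $|\int w\cdot U\rho|=|Q_\rho(U)|\le C(1+\phi^\eps(\rho)_+)$ and $|\int u\cdot U\rho|\le D/2+C$. So Gronwall's inequality bounds the left side of \eqref{energy}. In particular Propositions \ref{static} and \ref{scales} apply for every $t>0$.

Since $\nabla\cdot w=\rho+\nabla\cdot F$, the equation implies
\[
\partial_t\rho^2+\nabla\cdot(\rho^2w)+\rho^3\le\eps\Delta\rho^2+C\rho^2 .
\]
Multiply by $\psi^2$, which vanishes on the boundary together with its gradient. With $S_j=\int\psi^2\rho^j$, we get from \eqref{full}
\[
S_2'+S_3\le C\int\psi\rho^2(1+|w|)+C\eps\int\rho^2\le\tfrac12S_3+C(1+D).
\]
Also $S_2\le CS_3^{1/2}$. Hence $(t^2S_2)'+\frac14t^2S_3\le C(1+D)$, and we integrate in time.
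\end{proof}

\subsection{Passage to the Limit}

Let $\rho^k$ be classical solutions of \eqref{approx} with parameters $\eps_k,\kappa_k$, with bounded initial energies, and with $\ell_k\to0$. The index $k$ marks the quantities associated with $\rho^k$.

\begin{lemma}\label{compact}
Along a subsequence, $\rho^k_t\to\mu_t$ uniformly in $t$, where $\mu$ is a continuous curve of probability measures with bounded energy. Moreover $\rho^ku^k\to v\mu$ and $\rho^kw^k\to w\mu$ in space-time, with $v,w\in L^2(d\mu_tdt)$. We have $\partial_t\mu+\nabla\cdot(\mu v)=0$ in $\R^d\times(0,T)$, and $w$ is the force of $\mu_t$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
By Proposition \ref{dynamic},
\[
\Big|\int\varphi\,(\rho^k_t-\rho^k_s)\Big|\le C\|\nabla\varphi\|_\infty|t-s|^{1/2}+\ell_k\|\varphi\|_\infty .
\]
The Arzel\`a--Ascoli argument gives $\mu$. Lemma \ref{ags} and \eqref{full} give $v$ and $w$, and the continuity equation passes to the limit.

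Let $\xi\in C_c^\infty(\R^d\times(0,T);\R^d)$. The kernel in $Q(\xi)$ is continuous off the diagonal and is $O(|x-z|^{2-d})$. By \eqref{diagonal} and Proposition \ref{dynamic}, the region $|x-z|<r$ contributes at most $C_\xi r$ to $\int Q_{\rho^k_t}(\xi)\,dt$. Therefore $\iint\xi\cdot w^k\rho^k=\int Q_{\rho^k_t}(\xi)\,dt\to\int Q_{\mu_t}(\xi)\,dt$, which identifies $w$.
\end{proof}

\begin{theorem}\label{existence}
For every $\eps\in(0,1]$ a viscous solution exists, and every viscous solution is a weak solution of \eqref{visc}.
\end{theorem}

\begin{proof}
By Proposition \ref{dynamic}, $\ell\le C\kappa M^{d+1}+C/(\eps\log M)$ for every $M>1$. So $\ell\to0$ as $\kappa\to0$, and Lemma \ref{compact} applies. By \eqref{full} the limit is a density $\rho\in L^2(\Omega_T)$, and then $w=E[\rho]+F[\rho]$ by Fubini's theorem. The relation $\eps\nabla\rho^k=\rho^k(w^k-u^k)$ gives $\eps\nabla\rho=\rho(w-v)$ in $\Omega_T$. Inserting this into the continuity equation gives the weak formulation.
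\end{proof}

For the rest of Part One we assume $\eps_k\to0$ and (I), and we work along the subsequence of Lemma \ref{compact}.

\begin{theorem}\label{convergence}
We have $v=P_{x,t}w$, so $\mu$ is a weak solution of \eqref{proj}. On the wall, $v\cdot n=c\le w\cdot n$ holds $\mu$-a.e. For every $t\in[0,T]$,
\begin{equation}\label{strong}
\phi^{\eps_k}(\rho^k_t)\to\phi(\mu_t)=\phi(\mu_0)-\int_0^t\!\!\int w\cdot v\,d\mu,\qquad\int_0^tD_k\to\int_0^t\!\!\int|v|^2d\mu .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The equation.} By \eqref{momentum}, $\iint(w-v)\cdot\xi\,d\mu\,dt\geq0$ for every smooth $\xi$ with $\xi\cdot n\geq0$ on $\partial_l\Omega_T$. We take $\xi$ supported in the interior, then $\xi=\pm\varphi Z_i$, and then $\xi=\varphi N$ with $\varphi\geq0$. This shows that $w-v$ vanishes in the interior and is a nonnegative multiple of $n$ on the wall.

Next, test the continuity equation with $s\,\vartheta(\psi/s)\varphi$, where $\vartheta\in C_c^\infty(\R)$ and $\vartheta'(0)=1$. Letting $s\to0$ gives $\partial_t\psi+v\cdot\nabla\psi=0$, that is $v\cdot n=c$, $\mu$-a.e.\ on the wall. Hence $v=P_{x,t}w$, and
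\begin{equation}\label{orth}
(w-v)\cdot U=(w-v)\cdot v\qquad\mu\text{-a.e.}
\end{equation}

\emph{The chain rule.} Let $\phi_r$ be the energy with $G$ replaced by $G_r$, and let $w_r=E_r[\mu]+F[\mu]$. The kernel is now smooth, so for $0<s<t$
\[
\phi_r(\mu_t)-\phi_r(\mu_s)=-\int_s^t\!\!\int w_r\cdot v\,d\mu .
\]
Letting $k\to\infty$ in \eqref{three} at fixed $r$, and using Proposition \ref{dynamic}, we see that $w_r$ is bounded in $L^2(d\mu\,dt)$ on $[s,T]$, uniformly in $r$. For smooth $\xi$, symmetrization and dominated convergence give $\iint\xi\cdot w_r\,d\mu\,dt\to\int Q_{\mu}(\xi)\,dt$. So $w_r\to w$ weakly in that space. Also $\phi_r\to\phi$ pointwise. The last display therefore holds with $\phi$ and $w$. By lower semicontinuity as $s\to0$,
\begin{equation}\label{chain}
\phi(\mu_t)\geq\phi(\mu_0)-\int_0^t\!\!\int w\cdot v\,d\mu .
\end{equation}

\emph{Conclusion.} From \eqref{energy}, (I), \eqref{orth} and \eqref{chain},
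\[
\limsup_k\Big(\phi^{\eps_k}(\rho^k_t)+\int_0^tD_k\Big)\le\phi(\mu_0)-\int_0^t\!\!\int(w-v)\cdot v\,d\mu\le\phi(\mu_t)+\int_0^t\!\!\int|v|^2d\mu .
\]
The lower limit of each term on the left is at least the corresponding term on the right. So both terms converge, and equality holds in \eqref{chain}.
\end{proof}

\subsection{The Boundary Condition}

Let $q^k=(w^k-U)\cdot N$, the outward force relative to the wall, and let $\chi_s=\min\{1,(2-\psi/s)_+\}$. We first show that almost no mass in the layer is pushed inward.

\begin{lemma}\label{layer}
$\displaystyle\lim_{s\to0}\limsup_{k\to\infty}\int_0^T\!\!\int\chi_s\,(q^k)_-\,\rho^k=0$.
\end{lemma}

\begin{proof}
Integrate \eqref{tangential} in time. By \eqref{strong} and Lemma \ref{ags}, the right side tends to $\iint(Z_i\cdot(v-F))^2d\mu\,dt$. The first term on the left has lower limit at least $\iint(Z_i\cdot(w-F))^2d\mu\,dt$. These two numbers are equal, because $Z_i\cdot v=Z_i\cdot w$. Hence
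\[
\eps_k\int_0^T\!\!\int|\nabla(Z_i\cdot E^k)|^2\to0 .
\]
By \eqref{frame} and $\nabla\cdot E^k=\rho^k$, in the collar we have $N\cdot\nabla q^k=\rho^k+R_k$, where
\[
|R_k|\le C\Big(1+|E^k|+\sum_i|\nabla(Z_i\cdot E^k)|\Big).
\]
With \eqref{basic}, this gives $\eps_k\iint R_k^2\to0$, the integral being over the collar.

Let $s$ be small, $\Theta=\min\{(q^k)_-,1\}$ and $\xi=\chi_s\Theta N$. Then $\xi\cdot n\geq0$ on the wall, and
\[
\rho^k\,\nabla\cdot\xi\le C_s\rho^k-\chi_s1_{\{-1<q^k<0\}}\,\rho^k(\rho^k+R_k)\le C_s\rho^k+\chi_sR_k^2 .
\]
Since $(w^k-u^k)\cdot N=q^k-(u^k-U)\cdot N$, identity \eqref{momentum} yields
\[
\int\chi_s\Theta\,(q^k)_-\,\rho^k\le\int\chi_s|(u^k-U)\cdot N|\,\rho^k+C_s\eps_k+\eps_k\int\chi_sR_k^2 .
\]
By \eqref{strong} and Lemma \ref{ags}, the time integral of the right side tends to $\iint\chi_s|(v-U)\cdot N|\,d\mu\,dt$. This tends to $0$ with $s$, because $v\cdot n=c$ on the wall. To finish, note that $(q^k)_-\le\gamma+\Theta\,(q^k)_-/\gamma$ for every $\gamma\in(0,1]$.
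\end{proof}

This lemma concerns the force at points that carry mass. The truncation lemma turns it into a statement about the force next to the layer.

\begin{theorem}\label{boundary}
The limit $\mu$ is admissible, and $\sigma\in L^3(\partial_l\Omega_T)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Choice of a time.} By Lemma \ref{layer}, there are $s_j>0$ with $\limsup_k\iint\chi_{s_j}(q^k)_-\rho^k\le1/j$. Applying Fatou's lemma twice,
\[
\int_0^T\liminf_j\liminf_k\Big(t^2\Lambda_k(t)+j\int\chi_{s_j}(q^k)_-\,\rho^k_t\Big)dt<\infty .
\]
So almost every $t$ has the following property.

\smallskip
\noindent$(*)$ For each $\gamma>0$ there are $s>0$ and a subsequence along which $\Lambda_k(t)$ is bounded and $\int\chi_s(q^k)_-\rho^k_t\le\gamma$.
\smallskip

We fix such a $t$, at which also $w$ is the force of $\mu_t$ and $w\cdot n\geq c$ holds $\mu_t$-a.e.\ on the wall. From now on we drop $t$ from the notation.

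\emph{Step 2. Structure of $\mu$.} The bound on $\int\psi^2(\rho^k)^3$ shows that $\mu$ has a density in $\Omega$. If $\varphi\geq0$ is continuous on $\pO$ and $\tilde\varphi$ is its harmonic extension, then
\[
\int_\pO\varphi\,d\mu\le\int\tilde\varphi\,d\mu=\lim_k\int_\pO\varphi\,b^k\,dS .
\]
So by \eqref{full} the boundary part of $\mu$ is $\sigma\,dS$, with $\|\sigma\|_3^3\le C(1+\liminf_kD_k)$. This bound is integrable in time.

Define $\cK\nu(x)=\int N(x)\cdot K(x-z)\,d\nu(z)$. By \eqref{three} and lower semicontinuity,
\begin{equation}\label{absolute}
\iint|N(x)\cdot K(x-z)|\,d\mu(x)d\mu(z)<\infty .
\end{equation}
Taking $\xi=\varphi N$ in Definition \ref{force}, we may therefore undo the symmetrization. With $a=(F[\mu]-U)\cdot N$, this gives
\[
q:=(w-U)\cdot N=\cK\mu+a\qquad\mu\text{-a.e.}
\]
Likewise $q^k=\cK\rho^k+a^k$, where $a^k\to a$ uniformly. We know that $q\geq0$ a.e.\ on $\{\sigma>0\}$, and we must show that $q\geq\sigma/2$ there.

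Suppose not. Then there are $\lambda,\tau,M>0$ and a subset of $\pO$ of positive measure on which
\begin{equation}\label{bad}
q\le\lambda-\tau,\qquad\lambda+2\tau\le\sigma/2\le M .
\end{equation}
Choose a compact subset $S$ of this set with positive measure and small diameter $r$, and put $\nu=\sigma1_S\,dS$. For $x,z\in\pO$ we have $|n(x)\cdot K(x-z)|\le C|x-z|^{2-d}$. Therefore
\begin{equation}\label{small}
|\cK\nu|\le CMr\ \text{ on }\pO,\qquad I[\nu]\le CMr\ \text{ on }\R^d .
\end{equation}

\emph{Step 3.} We claim that, if $r$ is small, there are bounded densities $\nu_j\to\nu$ with
\begin{equation}\label{claim}
\int(-\cK\nu_j-\lambda)_+\,d\nu_j\to0 .
\end{equation}
Given $\gamma$, take $s$ and a subsequence as in $(*)$. Let $\chi$ be a Lipschitz function with $1_S\le\chi\le\chi_s$ on $\overline\Omega$, and set
\[
\mathcal C_\chi m(x)=\int(\chi(z)-\chi(x))\,N(x)\cdot K(x-z)\,dm(z).
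\]
Since $-\cK(\chi\rho^k)=-\chi q^k+\chi a^k-\mathcal C_\chi\rho^k$, we have
\[
\int(-\cK(\chi\rho^k)-\lambda)_+\,\chi\rho^k\le\gamma+\int(\chi a^k-\mathcal C_\chi\rho^k-\lambda)_+\,\chi\rho^k .
\]
The kernel of $\mathcal C_\chi$ is continuous off the diagonal and is $O(|x-z|^{2-d})$. So by \eqref{diagonal} the last integral converges to
\begin{equation}\label{cut}
\int(\chi a-\mathcal C_\chi\mu-\lambda)_+\,\chi\,d\mu .
\end{equation}
Now let $\chi$ decrease to $1_S$. Then $\chi\mu\to\nu$, and by \eqref{absolute} we have $\mathcal C_\chi\mu\to\cK\nu-1_S\cK\mu$ in $L^1(\mu)$. Hence \eqref{cut} tends to $\int_S(q-\cK\nu-\lambda)_+\,d\mu$. For small $r$ this is zero, by \eqref{bad} and \eqref{small}. Choosing first $\gamma=1/j$, then $\chi$, and then $k$, we obtain $\nu_j=\chi\rho^k$ as claimed.

\emph{Step 4.} Apply Lemma \ref{trunc} to $\nu_j$ with $Z=-N$. By \eqref{t1} and \eqref{claim}, $\int g_j^2\,d\nu_j\to0$, so $(1-g_j)\nu_j\to\nu$. We pass to the limit in \eqref{t2} in distributions and use \eqref{small}:
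\[
-N\cdot E[\nu]\le\lambda+\tau+CMr\qquad\text{in }\Omega .
\]
Taking the inner limit with Lemma \ref{potential}(ii), and using \eqref{small} again, we get $\sigma/2\le\lambda+\tau+CMr$ a.e.\ on $S$. For small $r$ this contradicts \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (a) is Theorem \ref{existence}. Given viscous solutions $\mu^{\eps_k}$, choose classical solutions $\rho^k$ of \eqref{approx} with $\ell_k\le1/k$ which stay within distance $1/k$ of $\mu^{\eps_k}$. Along a subsequence both have the same limit $\mu$, to which Theorems \ref{convergence} and \ref{boundary} apply. The supports are bounded, so $\mu^{\eps_k}$ converges in $d_W$. For any fixed $t$, lower semicontinuity allows us to require also that $\phi^{\eps_k}(\mu_t^{\eps_k})\le\phi^{\eps_k}(\rho^k_t)+1/k$. Then \eqref{strong} gives $\limsup\phi^{\eps_k}(\mu^{\eps_k}_t)\le\phi(\mu_t)$. The opposite inequality for the lower limit is again lower semicontinuity.
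\end{proof}

\section{Part Two. Selection of Solutions}

In this part $V=W_0=0$ and $\Omega(t)=B_{R(t)}$, with $R$ smooth and positive. Let $A(t)=|B_{R(t)}|$ be the volume, so that $A'=\omega R^{d-1}c$. We describe a radial solution by its quantiles in the volume variable,
\[
Y(m,t)=\inf\{|B_r|:\ \mu_t(\overline{B_r})\geq m\},\qquad0<m<1 .
\]
In the whole space this is the familiar reduction to Burgers' equation; see for instance \cite{SV}.

\subsection{Uniqueness of Radial Solutions}

\begin{theorem}\label{radial}
For radial $\mu_0$ of finite energy there is exactly one radial admissible solution, and
\begin{equation}\label{formula}
Y(m,t)=\min\Big\{Y(m,0)+mt,\ \min_{0\le s\le t}\big(A(s)+m(t-s)\big)\Big\}
\end{equation}
for every $t$ and a.e.\ $m$. If the data in \textup{(I)} are radial, the viscous solutions converge to it as $\eps\to0$.
\end{theorem}

\begin{proof}
The data in (I) can be chosen radial. Then the viscous solutions are radial, by the uniqueness in Proposition \ref{classical}. In view of Theorem \ref{A}, it suffices to show that every radial admissible solution satisfies \eqref{formula}.

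We have $Q_\mu(\xi)=\lim_{r\to0}\int\xi\cdot E_r\,d\mu$. So by Newton's theorem the force of a radial measure is
\begin{equation}\label{radforce}
w(x)=\frac{\mu(B_{|x|})+\mu(\overline{B_{|x|}})}{2\omega|x|^d}\,x .
\end{equation}
Let $m_t=\mu_t(\Omega(t))$. On the wall, $\omega R^{d-1}w\cdot n=(1+m_t)/2$ and $\omega R^{d-1}\sigma=1-m_t$. Thus \eqref{signorini} reads
\begin{equation}\label{radsig}
A'(t)\le m_t\qquad\text{whenever }m_t<1 .
\end{equation}

Let $\hat\mu_t$ be the image of $\mu_t$ under $x\mapsto|B_{|x|}|$. It solves a continuity equation on $\R$ with bounded velocity $\hat v$. For a.e.\ $t$, it has no atoms below $A(t)$, and $\hat v(y)=\hat\mu_t([0,y])$ for $y<A(t)$, while $\hat v(A(t))=A'(t)$.

It follows that $t\mapsto Y(\cdot,t)$ is Lipschitz in $L^2(0,1)$, with $\|\partial_tY\|_2\le\|\hat v(Y)\|_2$ \cite[Theorem 8.3.1]{AGS}. The continuity equation says that $\hat v(Y)$ is the conditional expectation of $\partial_tY$ given $Y$. Hence $\partial_tY=\hat v(Y)$.

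So for a.e.\ $m$ we have $Y\le A$, with $\partial_tY=m$ a.e.\ on $\{Y<A\}$. On $\{Y=A\}$ we have $m_t\le m$, and \eqref{radsig} gives $\partial_tY=A'\le m$. Therefore $Y(m,0)+mt-Y(m,t)$ is nondecreasing in $t$ and increases only when $Y=A$. By Skorokhod's lemma it equals $\max_{s\le t}(Y(m,0)+ms-A(s))_+$. This is \eqref{formula}.
\end{proof}

\subsection{Examples}

Let $T>1$ and choose a smooth $A$ with
\[
A(0)=4,\qquad A(1)=1,\qquad A'\le0\ \text{ on }[0,1],\qquad0<A'\le2^{-d}\ \text{ on }(1,T].
\]
Let $\mu_0$ be a smooth radial probability density supported in $\{2<|B_{|x|}|<3\}$. Denote by $\lambda_t$ the uniform probability measure on $\pO(t)$.

\begin{theorem}\label{example}
\textup{(i)} Equation \eqref{proj} has a continuum of radial weak solutions with initial datum $\mu_0$, all satisfying the energy identity in \eqref{identity}.

\noindent\textup{(ii)} On $[1,T]$ the particle systems
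\begin{equation}\label{particles}
\dot x_i=P_{x_i,t}\Big(\frac1M\sum_{j\ne i}K(x_i-x_j)\Big),\qquad1\le i\le M,
\end{equation}
have solutions whose empirical measures converge to $\lambda_t$ as $M\to\infty$. The curve $\lambda_t$ is a weak solution of \eqref{proj}, but it is not a limit of viscous solutions on $[1,T]$ with data satisfying \textup{(I)}.
\end{theorem}

\begin{proof}
By \eqref{radforce}, the force of $\lambda_t$ is $n/(2\omega R^{d-1})$. Since $A'<1/2$, its projection is $cn$. So $\lambda_t$ is a weak solution on $[1,T]$. It satisfies the energy identity, as one sees by differentiating $\phi(\lambda_t)=\frac12G(R(t)e_1)$. It violates \eqref{radsig} for $t>1$, so by Theorem \ref{A} it is not a vanishing viscosity limit.

(i) By \eqref{formula}, the admissible solution starting from $\mu_0$ equals $\lambda_1$ at $t=1$. Fix $s\in[1,T)$. Follow this solution on $[0,1]$, then $\lambda_t$ on $[1,s]$, and then the radial admissible solution starting from $\lambda_s$. The result is a weak solution satisfying the energy identity. For $t>s$ and small $m$ we have $Y(m,t)\le A(s)+m(t-s)<A(t)$. So $s$ is the last time at which all of its mass is on the wall, and different values of $s$ give different solutions.

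(ii) Let $M\geq2$, let $\theta_1,\dots,\theta_M$ minimize $\sum_{i\ne j}G(\theta_i-\theta_j)$ on the unit sphere, and set $x_i=R(t)\theta_i$. By minimality and scaling, the force on $x_i$ is normal to the wall. Its size is
\[
\frac1M\sum_{j\ne i}\frac{|x_i-x_j|^{2-d}}{2\omega R}\geq\frac{2^{-d}}{\omega R^{d-1}}\geq c .
\]
So the projected force is $cn=\dot x_i$, and \eqref{particles} holds. These Fekete points equidistribute on the sphere \cite[Ch.~II]{La}, so the empirical measures converge to $\lambda_t$.
\end{proof}

\begin{remark}
The effect does not depend on the motion of the wall. In the fixed unit ball with $V=a|x|^2/2$ and $0<a<1/(2\omega)$, the uniform measure on the sphere is a stationary solution of \eqref{proj}. Here $w\cdot n-\sigma/2=-a<0$, so no vanishing viscosity limit stays at rest there. Fetecau and Kovacic \cite{FK} observed that \eqref{proj} can be trapped at equilibria which are not energy minimizers. Theorem \ref{A} shows that equilibria violating \eqref{signorini} are left on a time scale independent of $\eps$.
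\end{remark}

\appendix

\section{Proof of Proposition \ref{classical}}

Pull the problem back to $\Omega(0)$ by the flow of $U$. For a given bounded drift it becomes a uniformly parabolic equation in divergence form with a conormal boundary condition, to which the theory of \cite[Ch.~III--IV]{LSU} applies. The map $\rho\mapsto w$ is Lipschitz from $L^\infty$ to $C^{1/2}$. So a contraction argument gives a unique bounded nonnegative solution for a short time, which continues as long as it stays bounded. It is continuous up to $t=0$. Since $E[\rho]$ has one more H\"older derivative than $\rho$ up to the boundary, the De Giorgi--Nash and Schauder estimates make the solution smooth for $t>0$. It is positive by the strong maximum principle and Hopf's lemma.

Let $\kappa>0$ and $p=d+1$. The mass balance gives $\iint\rho^p\le1/\kappa$. As $p>d$, we have $\|w\|_\infty\le C(1+\|\rho\|_p)$, so $\|w\|_\infty^2$ is integrable in time. Using the boundary condition,
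\begin{align*}
\frac d{dt}\int\rho^p&\le p(p-1)\int\rho^{p-1}\nabla\rho\cdot(u-U)-(p-1)\int\rho^p\,\nabla\cdot U\\
&\le C_\eps(1+\|w\|_\infty^2)\int\rho^p .
\end{align*}
Hence $\|\rho\|_p$ stays bounded, and so does $w$. The $L^\infty$ estimate for subsolutions of linear equations with bounded drift then bounds $\rho$. Thus the solution exists on $[0,T]$. \qed

\end{document}
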